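\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{assum}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbf R}
\newcommand{\T}{\mathbf T}
\newcommand{\Z}{\mathbf Z}
\newcommand{\HO}{\mathcal H}
\newcommand{\HS}{\mathscr H}
\newcommand{\cl}{\mathscr C_1}
\newcommand{\cu}{\mathscr C_2}
\newcommand{\du}{\mathscr D}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of the H\"older small ball estimates for SHE]{A short proof of the small ball estimates for the H\"older semi-norm of the stochastic heat equation}
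\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Foondun, Joseph and Kim estimated the probability that the solution of a uniformly elliptic stochastic heat equation on the circle has a small H\"older semi-norm. We give a short proof of their theorem, which also closes the gap between their upper and lower bounds. Both bounds come from one application of It\^o's formula: the probability that a vector of stochastic integrals lies in a convex set is trapped between fixed powers of two Gaussian probabilities.
\end{abstract}

\maketitle

\section{Introduction and Main results}

Let $\T=\R/\Z$, with distance denoted by $|x-y|$, and let $\dot W$ be a space-time white noise on $\R_+\times\T$. This paper concerns the stochastic heat equation (SHE)
\begin{equation}\label{eq:she}
\partial_t u(t,x)=\tfrac12\,\partial_x^2u(t,x)+\sigma\big(t,x,u(t,x)\big)\,\dot W(t,x),
\end{equation}
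started from a continuous nonrandom function $u_0$. The Borel function $\sigma$ is subject to two conditions.

\begin{assum}\label{assump1}
For some constants $0<\cl\le\cu$, we have $\cl\le\sigma\le\cu$ everywhere.
\end{assum}

\begin{assum}\label{assump2}
For some constant $\du$, each of the maps $\sigma(t,x,\cdot)$ is $\du$-Lipschitz.
\end{assum}

Equation \eqref{eq:she} then has a unique continuous mild solution \cite{Wal}. This is the only use we make of Assumption \ref{assump2}.

Given $0<\theta<\frac12$ and $T>0$, put $\alpha=\frac12-\theta$ and $D=[0,T]\times\T$, and define
\[
[u]:=\sup_{(t,x)\ne(s,y)\in D}\frac{|u(t,x)-u(s,y)|}{|x-y|^{\alpha}+|t-s|^{\alpha/2}},
\qquad
\HO(u_0):=\sup_{x\ne y}\frac{|u_0(x)-u_0(y)|}{|x-y|^{\alpha}}.
\]
Let $\Lambda:=E|g|^\alpha\le1$, where $g$ is a standard normal variable. The main theorem of Foondun, Joseph and Kim \cite[Theorem 1.1]{FJK} states that if $\HO(u_0)\le\frac\epsilon2(1\wedge\Lambda^{-1})$, then for every $\eta>0$
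\begin{equation}\label{eq:FJK}
C_1\exp\left(-\frac{C_2T}{\epsilon^{\frac3\theta+\eta}}\right)\le P\big([u]\le\epsilon\big)\le C_3\exp\left(-\frac{C_4T}{\epsilon^{\frac3\theta}|\log\epsilon|^{\frac32}}\right),
\end{equation}
with constants depending on $\cl,\cu,\du,\theta,\eta$. We prove it in the following sharper form.

\begin{thm}\label{thm:main}
Let $0<\theta<\frac12$. There are $c_1,c_2>0$, depending only on $\cl,\cu,\theta$, such that the following hold for all $T>0$ and $0<\epsilon<1$.
\begin{enumerate}[(a)]
\item If $\HO(u_0)\le\frac\epsilon2$, then $P\big([u]\le\epsilon\big)\ge\exp\big(-c_1T\epsilon^{-3/\theta}\big)$.
\item If $T\ge\epsilon^{2/\theta}$, then $P\big([u]\le\epsilon\big)\le\exp\big(-c_2T\epsilon^{-3/\theta}\big)$, whatever $u_0$ is.
\end{enumerate}
\end{thm}

Part (a) contains the lower bound in \eqref{eq:FJK}. Part (b) gives the upper bound for all $\epsilon\le\epsilon_0$, where $\epsilon_0<1$ is arbitrary, with $C_3=1$ and $C_4=c_2|\log\epsilon_0|^{3/2}$. If $T<\epsilon^{2/\theta}$ then $T\epsilon^{-3/\theta}<T^{-1/2}$, so the choice $C_3=\exp(c_2T^{-1/2})$ covers that range as well. The two provisos, that $\epsilon$ stays away from $1$ and that $C_3$ depends on $T$ for very short times, are implicit in \cite{FJK}, where $T$ is fixed and $\epsilon$ is taken small. Without either of them the upper bound in \eqref{eq:FJK} is false; see Remark \ref{rem:provisos}.

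Small ball estimates for \eqref{eq:she} were first obtained in the supremum norm, by Athreya, Joseph and Mueller \cite{AJM}. Later work covers H\"older coefficients \cite{Han}, small ball constants \cite{KKM}, compact manifolds \cite{Che} and linear equations on bounded domains \cite{HL}. The proof of \eqref{eq:FJK} in \cite{FJK} builds on \cite{AJM}, and iterates an estimate over short time intervals by the Markov property. For the lower bound, $\sigma$ is frozen on each interval, and a change of measure is combined with the Gaussian correlation inequality. For the upper bound, $u$ is approximated by localized Picard iterates. These two approximations are the sources of $\eta$ and of the logarithm. None of these steps is needed below.

\subsection{Results}
The same proof handles the spatial and temporal semi-norms
\[
\HO_t(u):=\HO\big(u(t,\cdot)\big),\qquad
\HS_x(u):=\sup_{0\le s<t\le T}\frac{|u(t,x)-u(s,x)|}{|t-s|^{\alpha/2}}.
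\]
The next theorem is proved in \cite[Theorem 1.2]{FJK} for $\sigma$ independent of $u$. The general case is posed there as an open question.

\begin{thm}\label{thm:separate}
Theorem \ref{thm:main} remains true with $\sup_{t\le T}\HO_t(u)$ in place of $[u]$. It also remains true with $\sup_{x\in\T}\HS_x(u)$ in place of $[u]$, and in that case $\HO(u_0)\le\frac{\epsilon}{2\Lambda}$ suffices in (a).
\end{thm}

Our proofs rest on the fact that a small ball is convex. By Pr\'ekopa's theorem, the probability that a Gaussian martingale ends in a convex set is a log-concave function of its current position. A suitable power of this function, evaluated along the corresponding non-Gaussian martingale, is a submartingale or a supermartingale. This gives Proposition \ref{prop:comp}, which compares the two probabilities over all of $[0,T]$ at once. The upper bound then needs only orthonormal test functions, and the lower bound only a dyadic grid and the Khatri--\v Sid\'ak inequality.

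We have not seen Proposition \ref{prop:comp} stated elsewhere, but it joins two known ideas. Comparing diffusion coefficients through a convex value function is classical; see \cite{Haj,EJS}. Powers of the Gaussian kernel, with the same exponents as ours, serve as barriers for Pucci's operators in \cite[Section 3]{AT}; see \cite{AZ} for related estimates on controlled martingales. The Gaussian steps are standard. Chaining with \v Sid\'ak's inequality is the method of \cite{Tal} and, for H\"older norms, of \cite{KLS}. Testing against localized functions is in the spirit of \cite{BR}.

\medskip
{\bf Plan:} The comparison inequality and two heat kernel bounds are proved in Section \ref{sec:pre}. Sections \ref{sec:ubd} and \ref{sec:lbd} prove parts (b) and (a) of Theorem \ref{thm:main}. Section \ref{sec:ext}, which is not needed for the main theorem, proves Theorem \ref{thm:separate}.

\medskip
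{\bf Notation:} The letter $C$ stands for constants depending only on $\cl,\cu,\theta$, and $\|\cdot\|$ is the norm of $L^2(D)$. We set
\[
\kappa:=\cu^2/\cl^2,\qquad \delta:=\epsilon^{1/\theta},\qquad
\rho\big((t,x),(s,y)\big):=\max\big(|t-s|^{1/2},|x-y|\big).
\]

\section{Preliminaries}\label{sec:pre}

For nonrandom $f\in L^2(D;\R^m)$, define the random vectors
\[
W(f):=\int_D f(s,y)\,W(ds\,dy),\qquad X(f):=\int_D f(s,y)\,\sigma\big(s,y,u(s,y)\big)\,W(ds\,dy).
\]
Let $G$ be the heat kernel of $\frac12\partial_x^2$ on $\T$. For $p=(t,x)\in D$ put $G_p(s,y):=G(t-s,x-y)\mathbf 1_{\{s<t\}}$. The mild form of \eqref{eq:she} is
\begin{equation}\label{eq:mild}
u=w+N,\qquad w(t,x):=\big(G(t,\cdot)*u_0\big)(x),\qquad N(p):=X(G_p).
\end{equation}
Apart from basic stochastic calculus, we quote two classical facts about a centered, possibly degenerate, Gaussian vector $Z$ in $\R^m$.
\begin{itemize}
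\item \emph{Pr\'ekopa's theorem} \cite{Pre}. Marginals of log-concave functions are log-concave. In particular, if $F:\R^m\to[0,1]$ is log-concave, then so is $x\mapsto E\,F(x+Z)$.
\item \emph{The Khatri--\v Sid\'ak inequality} \cite{Kha,Sid}. For all $b_1,\dots,b_m>0$,
\[
P\big(|Z_k|\le b_k\text{ for all }k\big)\ge\prod_{k}P\big(|Z_k|\le b_k\big).
\]
\end{itemize}

\begin{prop}\label{prop:comp}
For every $f\in L^2(D;\R^m)$ and every nonempty closed convex set $K\subset\R^m$,
\[
P\big(\cu W(f)\in K\big)^{\kappa}\le P\big(X(f)\in K\big)\le P\big(\cl W(f)\in K\big)^{1/\kappa}.
\]
\end{prop}

\begin{proof}
Let $F:\R^m\to(0,1]$ be smooth and log-concave, with bounded derivatives of every order. We first show that
\begin{equation}\label{eq:F}
E\big[F(X(f))^{\kappa}\big]\ge\big[E\,F(\cu W(f))\big]^{\kappa},\qquad
E\big[F(X(f))^{1/\kappa}\big]\le\big[E\,F(\cl W(f))\big]^{1/\kappa}.
\end{equation}
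By It\^o's isometry, all four quantities depend continuously on $f\in L^2$, so we may take $f$ continuous. The martingales $X_t:=X(f\mathbf 1_{[0,t]\times\T})$ and $Y_t:=W(f\mathbf 1_{[0,t]\times\T})$ have covariation matrices $a_t\,dt$ and $A_t\,dt$, where
\[
a_t=\int_\T (ff^{\top})(t,y)\,\sigma\big(t,y,u(t,y)\big)^2\,dy,\qquad A_t=\int_\T (ff^{\top})(t,y)\,dy.
\]
Here $A_t$ is nonrandom, and by Assumption \ref{assump1}, in the sense of quadratic forms,
\begin{equation}\label{eq:pinch}
\cl^2A_t\le a_t\le\cu^2A_t.
\end{equation}

For $\gamma>0$ let $h(t,z):=E\,F\big(z+\gamma(Y_T-Y_t)\big)$. This is a $C^{1,2}$ function with values in $(0,1]$, and it solves the backward heat equation $\partial_th+\frac{\gamma^2}2\tr(A_t\nabla^2h)=0$. Hence $V:=-\log h$ satisfies
\[
\partial_tV=\frac{\gamma^2}2\Big(\langle A_t\nabla V,\nabla V\rangle-\tr(A_t\nabla^2V)\Big),
\]
and $\nabla^2V\ge0$ by Pr\'ekopa's theorem. By It\^o's formula, for $r>0$ the process $M_t:=e^{-rV(t,X_t)}$ has drift
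\begin{align*}
&\frac r2M_t\Big\{-2\partial_tV-\tr(a_t\nabla^2V)+r\langle a_t\nabla V,\nabla V\rangle\Big\}\\
&\qquad=\frac r2M_t\Big\{\tr\big[(\gamma^2A_t-a_t)\nabla^2V\big]+\big\langle(ra_t-\gamma^2A_t)\nabla V,\nabla V\big\rangle\Big\}.
\end{align*}
The product of two positive semidefinite matrices has nonnegative trace. So by \eqref{eq:pinch}, both terms in the last line are nonnegative when $(\gamma,r)=(\cu,\kappa)$, and both are nonpositive when $(\gamma,r)=(\cl,1/\kappa)$. Being bounded, $M$ is a submartingale in the first case and a supermartingale in the second. Since $M_0=[E\,F(\gamma W(f))]^r$ and $M_T=F(X(f))^r$, this proves \eqref{eq:F}.

Now let $Z$ be a standard Gaussian vector and put $F_n(z):=P\big(\dist(z+n^{-2}Z,K)\le n^{-1}\big)$. This is a Gaussian smoothing of the indicator of a convex set with nonempty interior, so \eqref{eq:F} applies to it. As $F_n\to\mathbf 1_K$ pointwise, bounded convergence finishes the proof.
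\end{proof}

The following two bounds are well known, and we include their proofs for completeness.

\begin{lem}\label{lem:heat}
For all $p=(t,x)$ and $q=(s,y)$ in $D$,
\begin{align}
|w(p)-w(q)|&\le\HO(u_0)\big(|x-y|^\alpha+\Lambda|t-s|^{\alpha/2}\big),\label{eq:w}\\
\|G_p-G_q\|&\le5\max\big(\rho(p,q)^{1/2},\rho(p,q)\big).\label{eq:G}
\end{align}
\end{lem}

\begin{proof}
If $B$ is a standard Brownian motion, then $w(t,x)=E\,u_0(x+B_t)$. Thus the left side of \eqref{eq:w} is at most $\HO(u_0)\big(|x-y|^\alpha+E|B_t-B_s|^\alpha\big)$, which is the right side.

For \eqref{eq:G}, write $G(t,x)=\sum_{k\in\Z}e^{-\lambda_kt+2\pi ikx}$ with $\lambda_k=2\pi^2k^2$, and assume $\tau:=t-s\ge0$. We use Parseval's identity and the bound $\sum_{k\ne0}\min(b^2,k^{-2})\le2\int_0^\infty\min(b^2,z^{-2})\,dz=4b$ to get
\begin{align*}
\|G_{(t,x)}-G_{(t,y)}\|^2&\le\sum_{k\ne0}\frac{|e^{2\pi ikx}-e^{2\pi iky}|^2}{2\lambda_k}\le\sum_{k\ne0}\min\big(|x-y|^2,k^{-2}\big)\le4|x-y|,\\
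\|G_{(t,y)}-G_{(s,y)}\|^2&\le\tau+\sum_{k\ne0}\frac{(1-e^{-\lambda_k\tau})^2+1-e^{-2\lambda_k\tau}}{2\lambda_k}
=\tau+\sum_{k\ne0}\frac{1-e^{-\lambda_k\tau}}{\lambda_k}\le\tau+4\sqrt\tau.
\end{align*}
Therefore $\|G_p-G_q\|\le4\rho(p,q)^{1/2}+\rho(p,q)$.
\end{proof}

\section{Upper bound}\label{sec:ubd}

\begin{proof}[Proof of Theorem \ref{thm:main} (b)]
Let $\mathcal L:=\partial_t+\frac12\partial_x^2$. Fix a smooth function $\psi$ with compact support in $(0,1)^2$ and $\int\psi^2=1$, and put $L:=\int|\mathcal L\psi|$. For $0\le i<\lfloor T\delta^{-2}\rfloor$ and $0\le j<\lfloor\delta^{-1}\rfloor$ define
\[
\psi_{ij}(t,x):=\delta^{-3/2}\,\psi\big(\delta^{-2}t-i,\ \delta^{-1}x-j\big).
\]
These functions are supported in the disjoint boxes $R_{ij}:=\big(i\delta^2,(i+1)\delta^2\big)\times\big(j\delta,(j+1)\delta\big)$, and they are orthonormal. Since $T\ge\delta^2$ and $\delta<1$, their number $m$ is at least $T\delta^{-3}/4$.

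Integration by parts gives $\int_Dw\,\mathcal L\psi_{ij}=0$ and $\int_DG_p(s,y)\,\mathcal L\psi_{ij}(p)\,dp=-\psi_{ij}(s,y)$. So \eqref{eq:mild} and the stochastic Fubini theorem yield the weak form of the equation,
\begin{equation}\label{eq:weak}
X(\psi_{ij})=-\int_{R_{ij}}u\,\mathcal L\psi_{ij}\qquad\text{a.s.}
\end{equation}
The function $\mathcal L\psi_{ij}$ has integral zero, so we may subtract any constant from $u$ in \eqref{eq:weak}. Its $L^1$ norm is $L\delta^{-1/2}$. On the event $\{[u]\le\epsilon\}$, the oscillation of $u$ over $R_{ij}$ is at most $2\epsilon\delta^\alpha=2\delta^{1/2}$, and therefore $|X(\psi_{ij})|\le2L$ for all $i,j$.

The variables $W(\psi_{ij})$ are independent standard normals. Proposition \ref{prop:comp} with $K=[-2L,2L]^m$ now gives
\[
P\big([u]\le\epsilon\big)\le P\big(\cl|g|\le2L\big)^{m/\kappa}\le\exp\big(-c_2T\delta^{-3}\big),
\qquad c_2:=-\frac{\log P(\cl|g|\le2L)}{4\kappa}>0.\qedhere
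\]
\end{proof}

\section{Lower bound}\label{sec:lbd}

\begin{proof}[Proof of Theorem \ref{thm:main} (a)]
By \eqref{eq:w} we have $[w]\le\epsilon/2$, so it is enough to bound $P([N]\le\epsilon/2)$ from below. For $n\in\Z$ consider the nested grids
\[
\mathbb G_n:=\big\{(i4^{-n},\,j2^{-n}\bmod1):\ i,j\in\Z,\ 0\le i\le T4^n\big\}\subset D.
\]
(Negative $n$ take care of long time intervals.) Let $\mathcal E_n$ be the set of pairs $\{p,q\}\subset\mathbb G_n$ of distinct points, not both at time $0$, with $\rho(p,q)\le3\cdot2^{-n}$. The grid $\mathbb G_n$ has $\lfloor T4^n\rfloor\max(2^n,1)$ points at positive times, and each lies in at most $19\cdot7$ such pairs. Hence
\begin{equation}\label{eq:count}
|\mathcal E_n|\le CT(8^n+4^n).
\end{equation}
With $b:=(1-2^{-\alpha})/8$, define the event
\[
\mathcal A:=\big\{|N(p)-N(q)|\le b\epsilon2^{-n\alpha}\ \text{ for all }n\in\Z\text{ and }\{p,q\}\in\mathcal E_n\big\}.
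\]
Pairs with both points at time $0$ satisfy this inequality automatically, because $N(0,\cdot)=0$.

\emph{Step 1: $[N]\le\epsilon/2$ on $\mathcal A$.} For $p\in D$, obtain $p_k\in\mathbb G_k$ by rounding both coordinates down, so that $\rho(p,p_k)\le2^{-k}$. Given $p\ne q$, choose $n\in\Z$ with $2^{-n-1}<\rho(p,q)\le2^{-n}$. The triangle inequality gives $\rho(p_n,q_n)\le3\cdot2^{-n}$ and $\rho(p_k,p_{k-1})\le3\cdot2^{-k}$, and likewise for $q$. Since $N$ is continuous, on $\mathcal A$ we have
\begin{align*}
|N(p)-N(q)|&\le|N(p_n)-N(q_n)|+\sum_{k>n}\Big(|N(p_k)-N(p_{k-1})|+|N(q_k)-N(q_{k-1})|\Big)\\
&\le2b\epsilon\sum_{k\ge n}2^{-k\alpha}=\frac\epsilon4\,2^{-n\alpha}\le\frac\epsilon2\,\rho(p,q)^\alpha.
\end{align*}
As $\rho^\alpha\le|x-y|^\alpha+|t-s|^{\alpha/2}$, the claim follows.

\emph{Step 2: the probability of $\mathcal A$.} Recall that $N(p)-N(q)=X(G_p-G_q)$. We apply Proposition \ref{prop:comp} and then the Khatri--\v Sid\'ak inequality to the finitely many constraints with $|n|\le\ell$, and let $\ell\to\infty$. This gives
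\begin{equation}\label{eq:product}
P(\mathcal A)\ge\prod_{n\in\Z}\ \prod_{\{p,q\}\in\mathcal E_n}P\Big(\cu\|G_p-G_q\|\,|g|\le b\epsilon2^{-n\alpha}\Big)^{\kappa}.
\end{equation}
Put $s_n:=2^n\delta$ and $c:=b/(15\cu)$. For $\{p,q\}\in\mathcal E_n$, the bound \eqref{eq:G} shows that
\[
\frac{b\epsilon2^{-n\alpha}}{\cu\|G_p-G_q\|}\ge c\,\epsilon\min\big(2^{n\theta},2^{n(\frac12+\theta)}\big)\ge c\min(s_n^\theta,s_n).
\]
For the last step, note that $\epsilon2^{n\theta}=s_n^\theta$, and that $\epsilon2^{n(\frac12+\theta)}\ge\delta2^n$ when $n<0$.

The continuous function $\Psi(s):=-\log P\big(|g|\le c\min(s^\theta,s)\big)$ grows logarithmically as $s\downarrow0$ and decays faster than every power as $s\to\infty$. Consequently $(s^3+s^2)\Psi(s)\le C\min(s,s^{-3})$ for all $s>0$. Since $8^n+4^n\le\delta^{-3}(s_n^3+s_n^2)$, we deduce from \eqref{eq:count} and \eqref{eq:product} that
\begin{equation}\label{eq:sum}
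-\log P(\mathcal A)\le\kappa\sum_{n\in\Z}|\mathcal E_n|\,\Psi(s_n)\le CT\delta^{-3}\sum_{n:\,\mathcal E_n\ne\emptyset}\min(s_n,s_n^{-3}).
\end{equation}
The last sum is at most $4$, because the $s_n$ form a geometric progression of ratio $2$. As $\delta^{-3}=\epsilon^{-3/\theta}$, the proof is complete.
\end{proof}

\begin{rem}\label{rem:provisos}
We can now see why the provisos after Theorem \ref{thm:main} are necessary. Let $u_0\equiv0$. If $T=1$ and $\epsilon\uparrow1$, the right side of \eqref{eq:FJK} tends to $0$, while $P([u]\le\epsilon)$ stays bounded away from $0$ by part (a). If $T=\delta^{5/2}$ and $\epsilon\downarrow0$, the right side of \eqref{eq:FJK}, with constants independent of $T$, again tends to $0$. But $\mathcal E_n$ is empty unless $T4^n\ge1$, that is, unless $s_n\ge\delta^{-1/4}$. So \eqref{eq:sum} gives $P([u]\le\epsilon)\ge\exp(-C\delta^{1/4})\to1$.
\end{rem}

\section{Some extensions}\label{sec:ext}

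\begin{proof}[Proof of Theorem \ref{thm:separate}]
On $\mathcal A$, both $\sup_t\HO_t(N)$ and $\sup_x\HS_x(N)$ are at most $\epsilon/2$. By \eqref{eq:w}, we have $\sup_t\HO_t(w)\le\HO(u_0)$ and $\sup_x\HS_x(w)\le\Lambda\HO(u_0)$. The lower bounds therefore follow from \eqref{eq:sum}.

For the upper bounds, take $\psi(t,x)=\phi(t)\phi(x)$ in Section \ref{sec:ubd}, where $\phi\in C_c^\infty(0,1)$, $\int\phi=0$ and $\int\phi^2=1$. Then $\mathcal L\psi$ integrates to zero in each variable separately. In \eqref{eq:weak} we may thus replace $u(t,x)$ by $u(t,x)-u(t,j\delta)$ or by $u(t,x)-u(i\delta^2,x)$. On $R_{ij}$, the first difference is at most $\delta^{1/2}$ in absolute value if $\sup_t\HO_t(u)\le\epsilon$, and the second is if $\sup_x\HS_x(u)\le\epsilon$. The rest of the proof is unchanged.
\end{proof}

\begin{rem}
Let $u^{(i)}$ solve \eqref{eq:she} with $\sigma\equiv\mathscr C_i$ and the same $u_0$. Let $S$ be the supremum norm on $D$, or $\HO_T$, or $\HS_x$ for a fixed $x$. The event $\{S(u)\le\epsilon\}$ is described by countably many linear inequalities in the variables $X(G_p)$, so Proposition \ref{prop:comp} gives
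\[
P\big(S(u^{(2)})\le\epsilon\big)^\kappa\le P\big(S(u)\le\epsilon\big)\le P\big(S(u^{(1)})\le\epsilon\big)^{1/\kappa}.
\]
Small ball estimates for the linear equation, such as those of \cite[Theorem 1.5]{FJK}, therefore pass to \eqref{eq:she} with only a change of constants.
\end{rem}

\begin{thebibliography}{AJM21}

\bibitem[AJM21]{AJM}
S.~Athreya, M.~Joseph, and C.~Mueller, \emph{Small ball probabilities and a support theorem for the stochastic heat equation}, Ann. Probab. \textbf{49} (2021), no.~5, 2548--2572.

\bibitem[AT10]{AT}
S.~N. Armstrong and M.~Trokhimtchouk, \emph{Long-time asymptotics for fully nonlinear homogeneous parabolic equations}, Calc. Var. Partial Differential Equations \textbf{38} (2010), 521--540; arXiv:0903.3068.

\bibitem[AZ14]{AZ}
S.~N. Armstrong and O.~Zeitouni, \emph{Local asymptotics for controlled martingales}, arXiv:1402.2402.

\bibitem[BR92]{BR}
P.~Baldi and B.~Roynette, \emph{Some exact equivalents for the Brownian motion in H\"older norm}, Probab. Theory Related Fields \textbf{93} (1992), no.~4, 457--484.

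\bibitem[Che26]{Che}
J.~Chen, \emph{Small ball probabilities for the stochastic heat equation on compact manifolds}, arXiv:2601.20794.

\bibitem[EJS98]{EJS}
N.~El~Karoui, M.~Jeanblanc-Picqu\'e, and S.~E. Shreve, \emph{Robustness of the Black and Scholes formula}, Math. Finance \textbf{8} (1998), 93--126.

\bibitem[FJK23]{FJK}
M.~Foondun, M.~Joseph, and K.~Kim, \emph{Small ball probability estimates for the H\"older semi-norm of the stochastic heat equation}, Probab. Theory Related Fields \textbf{185} (2023), 553--613; arXiv:2108.00881.

\bibitem[Haj85]{Haj}
B.~Hajek, \emph{Mean stochastic comparison of diffusions}, Z. Wahrsch. Verw. Gebiete \textbf{68} (1985), 315--329.

\bibitem[Han23]{Han}
Y.~Han, \emph{A support theorem for parabolic stochastic PDEs with nondegenerate H\"older diffusion coefficients}, arXiv:2302.00502.

\bibitem[HL26]{HL}
J.~Hu and C.~Y. Lee, \emph{Sharp regularity and small ball probabilities for the stochastic heat equation on bounded domains}, arXiv:2609.08718.

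\bibitem[Kha67]{Kha}
C.~G. Khatri, \emph{On certain inequalities for normal distributions and their applications to simultaneous confidence bounds}, Ann. Math. Statist. \textbf{38} (1967), 1853--1867.

\bibitem[KKM23]{KKM}
D.~Khoshnevisan, K.~Kim, and C.~Mueller, \emph{Small-ball constants, and exceptional flat points of SPDEs}, arXiv:2312.05789.

\bibitem[KLS95]{KLS}
J.~Kuelbs, W.~V. Li, and Q.-M. Shao, \emph{Small ball probabilities for Gaussian processes with stationary increments under H\"older norms}, J. Theoret. Probab. \textbf{8} (1995), no.~2, 361--386.

\bibitem[Pr\'e73]{Pre}
A.~Pr\'ekopa, \emph{On logarithmic concave measures and functions}, Acta Sci. Math. (Szeged) \textbf{34} (1973), 335--343.

\bibitem[\v Sid67]{Sid}
Z.~\v Sid\'ak, \emph{Rectangular confidence regions for the means of multivariate normal distributions}, J. Amer. Statist. Assoc. \textbf{62} (1967), 626--633.

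\bibitem[Tal93]{Tal}
M.~Talagrand, \emph{New Gaussian estimates for enlarged balls}, Geom. Funct. Anal. \textbf{3} (1993), 502--526.

\bibitem[Wal86]{Wal}
J.~B. Walsh, \emph{An introduction to stochastic partial differential equations}, \'Ecole d'\'et\'e de probabilit\'es de Saint-Flour XIV--1984, Lecture Notes in Math., vol.~1180, Springer, Berlin, 1986, pp.~265--439.

\end{thebibliography}

\end{document}
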